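\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tq}{\tilde q}
\newcommand{\Bin}{\mathrm{Bin}}
\renewcommand{\Pr}{\mathbb P}

\title{Sharp bounds on the Ramsey simplicity of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every minimal $q$-Ramsey graph for $H$ has minimum degree at least $q(\delta(H)-1)+1$, and $H$ is \emph{$q$-Ramsey simple} when one of them meets this bound. Boyadzhiyska, Clemens, Das, and Gupta studied the largest number $\tq$ of colours for which $G(n,p)$ is simple. They asked for its asymptotics when $n^{-2/3}\ll p\ll n^{-1/2}$, and for its behaviour when $p$ lies between $\frac1n$ and $\frac{\log n}{n}$.

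We determine $\tq$ asymptotically for $n^{-2/3}\ll p\ll n^{-4/7}$ and for $n^{-1/2-o(1)}\le p\le(1-\eps)n^{-1/2}$, where it matches their upper bound. Between these ranges that bound is not tight, but its relative error tends to zero as the exponent approaches $-\frac12$. Just above $n^{-1/2}$ it has the wrong order of magnitude. We also prove that $G(n,p)$ is a.a.s.\ $q$-Ramsey simple for every fixed $q$ and all $p\le(1-\eps)n^{-1/2}$, and that $\tq=\infty$ for $\frac{1+\eps}{n}\le p\ll n^{-2/3}$. In contrast, when $p=\frac cn$ with $0<c<1$, the threshold $\tq$ is finite with probability bounded away from $0$ and $1$.

\medskip
\noindent\textbf{Keywords:} minimal Ramsey graphs, Ramsey simplicity, random graphs
\end{abstract}

\section{Introduction}

\subsection{Minimum degrees of minimal Ramsey graphs}

A graph $G$ is \emph{$q$-Ramsey} for $H$ if no colouring of $E(G)$ with $q$ colours avoids a monochromatic copy of $H$. It is \emph{minimal} if none of its proper subgraphs has this property. The least order of such a graph is the Ramsey number $r_q(H)$. Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL} considered instead the least minimum degree $s_q(H)$ of a minimal $q$-Ramsey graph, and proved that $s_2(K_t)=(t-1)^2$.

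Fox and Lin~\cite{FL} observed the general bound $s_q(H)\ge q(\delta(H)-1)+1$. In the terminology of Grinshpun~\cite{G}, a graph attaining it is \emph{$q$-Ramsey simple}; any isolated vertices of $H$ are discarded first. Szab\'o, Zumstein, and Z\"urcher~\cite{SZZ} showed that many bipartite graphs, including all forests, are $2$-Ramsey simple. Simplicity for $q+1$ colours implies simplicity for $q$ colours~\cite{BCDG}, so all the information is contained in the threshold
\[
\tq(H)=\sup\{q: H\text{ is $q$-Ramsey simple}\}.
\]

\subsection{Random graphs}

Grinshpun~\cite{G} proved that $G(n,p)$ is a.a.s.\ $2$-Ramsey simple for $\frac{\log n}n\ll p\ll n^{-2/3}$. Boyadzhiyska, Clemens, Das, and Gupta~\cite{BCDG} then allowed the number of colours to grow. Their bounds involve the graph $F$ induced by the neighbourhood of a vertex of minimum degree, and the order $\lambda(F)$ of its largest component.

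\begin{theorem}[\cite{BCDG}]\label{thm:old}
For $H\sim G(n,p)$, the following hold a.a.s.
\begin{enumerate}[label=(\alph*)]
\item $\tq(H)=\infty$ if $p\ll\frac1n$ or $\frac{\log n}n\ll p\ll n^{-2/3}$.
\item $\tq(H)\ge(1+o(1))\max\bigl\{\frac{\delta(H)}{\lambda(F)^2},\frac{\delta(H)}{80\log n}\bigr\}$ if $n^{-2/3}\ll p\ll n^{-1/2}$.
\item $\tq(H)\le(1+o(1))\min\bigl\{\frac{\delta(H)}{\Delta(F)},\frac{\delta(H)^2}{2e(F)}\bigr\}$ if $n^{-2/3}\ll p\ll1$.
\item $\tq(H)=1$ if $p\gg\sqrt{\log n/n}$.
\end{enumerate}
\end{theorem}

The bounds in (b) and (c) never match, and their ratio can be of order $\sqrt{\log n}$. Question~6.3 of~\cite{BCDG} asks for the true asymptotics. Question~6.1 asks what happens in the gap in~(a), and in particular whether $H$ is $2$-Ramsey simple there. We know of no published progress on either question.

\subsection{Results}

Our main theorem addresses both questions.

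\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there are $\gamma,C>0$ such that the following hold a.a.s.\ for $H\sim G(n,p)$.
\begin{enumerate}[label=(\alph*)]
\item If $p\le\frac{1+o(1)}n$, then $\tq(H)$ exceeds any given constant.
\item If $\frac{1+\eps}n\le p\ll n^{-2/3}$, then $\tq(H)=\infty$.
\item If $n^{-2/3}\ll p\ll n^{-4/7}$ or $n^{-1/2-o(1)}\le p\le(1-\eps)n^{-1/2}$, then
\[
\tq(H)=(1+o(1))\frac{\delta(H)}{\Delta(F)}.
\]
\item If $n^{-4/7}\ll p\le n^{-1/2-\eps}$, then
\[
\frac{\delta(H)}{\lambda(F)+\sqrt{\lambda(F)}}\le\tq(H)\le(1-\gamma)\frac{\delta(H)}{\Delta(F)}.
\]
\item If $p\ge(1+\eps)n^{-1/2}$, then $\tq(H)\le Cnp/\log n$.
\end{enumerate}
\end{theorem}

One might expect the formula in (c) to hold throughout $n^{-2/3}\ll p\ll n^{-1/2}$. Part~(d) disproves this. We do not find the exact constant in that range, but there $\lambda(F)\le\Delta(F)+2$ a.a.s., so our bounds differ by a factor of $1+O(\Delta(F)^{-1/2})$. Part~(e) shows that the formula also fails just above $n^{-1/2}$, since $\Delta(F)=o(\log n)$ whenever $np^2=o(\log n)$. In terms of $n$ and $p$ we obtain the following.

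\begin{cor}\label{cor:main}
Fix $\eps\in(0,1)$ and integers $q,k\ge2$. The following hold a.a.s.\ for $H\sim G(n,p)$.
\begin{enumerate}[label=(\alph*)]
\item If $p\le(1-\eps)n^{-1/2}$, then $H$ is $q$-Ramsey simple.
\item Let $n^{-\frac k{2k-1}}\ll p\ll n^{-\frac{k+1}{2k+1}}$. If $k\le3$, then $\tq(H)=(1+o(1))\frac{np}{k-1}$. If $k\ge4$, then $(1-o(1))\frac{np}{k+\sqrt k}\le\tq(H)\le(1-\gamma_k)\frac{np}{k-1}$ for some $\gamma_k>0$.
\item If $n^{-1/2-o(1)}\le p\le(1-\eps)n^{-1/2}$, then
$\tq(H)=(2+o(1))\frac{np}{\log n}\log\bigl(\frac{\log n}{np^2}\bigr)$.
\end{enumerate}
\end{cor}

Since $\tq(H)=\infty$ on both sides of the gap in Theorem~\ref{thm:old}(a), it is natural to guess that this persists inside the gap. That is false as well, so the constant $1$ in Theorem~\ref{thm:main}(b) cannot be lowered.

\begin{theorem}\label{thm:sub}
Let $np\to c\in(0,1)$ and $H\sim G(n,p)$. Then a.a.s.\ $\tq(H)\ge\frac{\log n}{\log\log n}$. Moreover, each of the events
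\[
\tq(H)=\infty\qquad\text{and}\qquad\tq(H)\le\max\{q:r_q(K_3)\le2qn\}
\]
has probability bounded away from zero.
\end{theorem}

The classical bound $r_q(K_3)>2^q$ shows that this maximum is $O(\log n)$. By the recent theorem that $r_q(K_3)=q^{\Theta(q)}$ (see~\cite[Section~1.1]{DS} and~\cite{St} for references), it is in fact $O(\frac{\log n}{\log\log n})$, which matches our lower bound.

\subsection{Organisation of the paper}

Section~\ref{sec:gnp} contains the properties of random graphs that we need, and the deduction of Corollary~\ref{cor:main}. We prove the lower bounds on $\tq(H)$ in Section~\ref{sec:simple} and the upper bounds in Section~\ref{sec:non}. Section~\ref{sec:end} describes what remains open.

\subsection{Notation}

Colourings are edge-colourings with colours from $[q]$, and $\Gamma_i$ is the spanning subgraph of a coloured graph $\Gamma$ formed by the edges of colour $i$. Logarithms are natural unless a base is given. In asymptotic arguments we pass to subsequences without comment, so that quantities such as $np$ and $np/\log n$ converge in $[0,\infty]$. Numbered references to~\cite{BCDG} and~\cite{RR} are to the arXiv versions.

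\section{Properties of $G(n,p)$}\label{sec:gnp}

\subsection{Connectivity of sparse random graphs}

For $p=O(\frac{\log n}n)$ the random graph need not be $3$-connected, and we shall work with a subdivision of a $3$-connected graph inside it. Given a $3$-connected graph $K$, we call a graph \emph{$(K,m)$-free} if it contains no subdivision of $K$ with at most $m$ edges.

\begin{definition}
A vertex $z$ of degree two in $H$ is a \emph{pivot} if, for some $3$-connected $K$ and some integer $m$,
\begin{enumerate}[label=(P\arabic*)]
\item $H$ contains a subdivision of $K$, and the smallest one has $m$ edges;
\item $H-z$ is $(K,m)$-free;
\item no cycle of length at most $m/e(K)+3$ contains $z$ or a neighbour of $z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pivot}
If $1+\eps\le np\le\log n+\frac32\log\log n$, then a.a.s.\ $H\sim G(n,p)$ has a pivot $z$, and either $\delta(H)=2$ or the component of $z$ contains a leaf.
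\end{lemma}

\begin{proof}
A \emph{branch set} is the set of branch vertices of a subdivision of a $3$-connected graph. By Tutte's decomposition theorem~\cite{T}, every graph has a tree-decomposition of adhesion at most two in which the parts with $3$-connected torsos are exactly the maximal branch sets, and all other torsos have treewidth at most two. Thus distinct maximal branch sets are separated by at most two vertices, and a graph of treewidth $t\ge3$ has a branch set with more than $t$ vertices.

We also use the stability of the giant component~\cite[Theorem~3.9]{BJR}: if $np\to c\in(1,\infty)$ and $\eta>0$, there is $\xi>0$ such that a.a.s.\ deleting any $\xi n$ vertices reduces the order of the largest component by at most $\eta n$. This has two consequences. First, the giant has no balanced separator of sublinear size, so $G(n,p)$ a.a.s.\ has linear treewidth; by monotonicity this extends to larger $p$. Second, for every fixed $\eta>0$, a.a.s.
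\begin{equation}\label{eq:unique}
\text{deleting at most two vertices never leaves two components of order at least $\eta n$.}
\end{equation}
Statement~\eqref{eq:unique} also holds when $np\to\infty$, since then any two disjoint sets of this size are joined by an edge.

Fix a partition $V(H)=V_1\cup V_2$ into sets of linear size with $|V_1|p\ge1+\eps/2$. For some constant $\beta>0$, a.a.s.\ $H[V_1]$ has a branch set $B$ with $|B|\ge\beta n$; we choose $B$ before exposing the other edges. By~\eqref{eq:unique}, only one maximal branch set of $H$ is this large. Hence every largest branch set of $H$ contains $B$.

Among the $3$-connected graphs with a subdivision in $H$, choose $K$ with the most vertices and, subject to this, the most edges. Define $m$ by (P1). As $m\le e(K)+n$ and $e(K)\ge\beta n$, we have $m/e(K)+3\le g:=\lceil1/\beta\rceil+4$.

Conditional on $H[V_1]$, the expected number of vertices of $V_2$ with exactly two neighbours, both in $B$, is $\Theta(n(np)^2e^{-np})$, which tends to infinity. For two vertices, the joint probability is $(1-p)^{-1}$ times the product of the individual probabilities, so this number is concentrated. The expected number of vertices of degree two within distance one of a cycle of length at most $g$ is $O((np)^{g+3}e^{-np})$, which is of smaller order. Therefore a.a.s.\ some vertex $z$ with neighbourhood $\{y_1,y_2\}\subseteq B$ satisfies (P3).

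Suppose that $H-z$ contains a subdivision of $K$ with $m$ edges. Then $y_1,y_2$ are among its branch vertices. If they are non-adjacent in $K$, adding the path $y_1zy_2$ contradicts the choice of $K$. Otherwise the path representing their edge has length at least three by (P3), and replacing it by $y_1zy_2$ contradicts the choice of $m$. So $z$ is a pivot, and $B$ lies in its component.

If $np\le\log n+\frac12\log\log n$, the same second moment argument gives a leaf attached to $B$, the expectation now being $\Theta(n^2pe^{-np})$. For larger $p$, the graph $H$ is a.a.s.\ connected and the last assertion is automatic.
\end{proof}

\begin{lemma}\label{lem:cuts}
Let $\log n\le np=O(\log n)$, $H\sim G(n,p)$, and $d=\delta(H)$. A.a.s., if $d\ge2$, then
\begin{enumerate}[label=(\roman*)]
\item no vertex of degree $d$ is within distance one of a cycle of length at most five;
\item if $|U|\le d$ and $H-U$ is disconnected, then $H-U$ has exactly two components, one of which is a single vertex.
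\end{enumerate}
Consequently $H$ is $3$-connected if $d\ge3$, and has a pivot if $d=2$.
\end{lemma}

\begin{proof}
Let $j$ be least with $\pi:=\Pr(\Bin(n-1,p)\le j)\ge n^{-1/2}$. By the second moment method, a.a.s.\ $d\le j$. We have $j\ge1$, and each binomial probability is at most $O(\log n)$ times the preceding one, so $\pi=O(n^{-1/2}\log n)$. The expected number of vertices of degree at most $j$ within distance one of a cycle of length at most five is thus $O((np)^6\pi)=o(1)$. This proves (i).

For (ii), it suffices to rule out a set $X$ of size $x\in[2,n/2]$ whose external neighbourhood $U$ has at most $d$ vertices. We may assume that $d\le2np$. For $x\ge\log^2n$, the expected number of such sets is at most
\[
(en/x)^x\,n^{O(\log n)}\,e^{-px(n-x-2np)}\le\exp\bigl(-\tfrac13x\log x+O(\log^2n)\bigr)\le e^{-x},
\]
so we may suppose that $x<\log^2n$.

Call a vertex \emph{low} if its degree is at most $10$. The expected number of pairs of low vertices at distance at most two is at most $n^{-1+o(1)}$, so a.a.s.\ there are none. Also, a.a.s.\ every set of $y\le2\log^2n$ vertices spans at most $1.1y$ edges, since $\sum_y(en/y)^y(eyp)^{1.1y}=o(1)$. Counting the edges that meet $X$ gives $(d-1.1)x\le1.1(x+d)$, whence $d\le4$.

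If all vertices of $X$ were low, then $X$ would be independent and two of its vertices would have the same neighbourhood $U$, which is impossible. So the set $X'$ of vertices of $X$ that are not low is non-empty. Each of them has at most one low neighbour, and so at least ten neighbours in $X'\cup U$. This gives $8.9|X'|\le1.1(|X'|+4)$, a contradiction.

By (ii), $H$ is $d$-connected. Suppose that $d=2$. By (ii), no two vertices of degree two are adjacent. Suppressing all of them yields a graph $K$, which is simple by (i) and $3$-connected by (ii). A proper subgraph of the $2$-connected graph $H$ has a smaller cycle space, so $H$ is the only subdivision of $K$ in $H$. Since $e(H)\le2e(K)$, part (i) shows that every vertex of degree two is a pivot.
\end{proof}

\subsection{The smallest neighbourhood}

For larger $p$ we use the reduction from~\cite{BCDG} to a problem about $F$.

\begin{definition}
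Let $F$ have $d$ vertices. A \emph{$q$-host} for $F$ is a $q$-coloured graph $\Gamma$ on $q(d-1)+1$ vertices such that $\Gamma_i[U]$ contains $F$ for every colour $i$ and every $d$-set $U$. It is \emph{light} if $\Delta(\Gamma_i)\le d-1$ for all $i$.
\end{definition}

\begin{theorem}[{\cite[Lemmas 3.7, 3.8, Proposition 4.1, Remark 4.2]{BCDG}}]\label{thm:red}
Let $\frac{\log n}n\ll p\ll1$. A.a.s.\ $H\sim G(n,p)$ has a unique vertex of minimum degree $d=(1+o(1))np$, and for every $q\ge2$,
\[
F\text{ has a light $q$-host}\ \Longrightarrow\ H\text{ is $q$-Ramsey simple}\ \Longrightarrow\ F\text{ has a $q$-host}.
\]
Moreover, a property that $G(d,p)$ has a.a.s.\ whenever $d=(1+o(1))np$ also holds a.a.s.\ for $F$.
\end{theorem}

For $\frac{\log n}n\ll p\le n^{-1/2-\eps}$, the usual subgraph thresholds now show that a.a.s.\ $F$ is a forest with $o(d)$ edges. They also show that, for fixed $k\ge2$,
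\begin{equation}\label{eq:windows}
\lambda(F)\le k\ \text{ if }p\ll n^{-\frac{k+1}{2k+1}},\qquad\Delta(F)\ge k-1\ \text{ if }p\gg n^{-\frac k{2k-1}};
\end{equation}
see~\cite[Corollaries 3.9--3.11]{BCDG}. Closer to $n^{-1/2}$ we need more information.

\begin{lemma}\label{lem:F}
Let $n^{-1/2-o(1)}\le p\le(1-\eps)n^{-1/2}$ and
\[
D_0=\frac{\log n}{2\log\bigl(\log n/(np^2)\bigr)},
\]
so that $D_0\to\infty$. For every $\eta\in(0,1)$ there is a constant $L$ such that, with probability at least $1-\eta-o(1)$,
\begin{enumerate}[label=(\roman*)]
\item $\Delta(F)=(1\pm\eta)D_0$, and no tree component of $F$ has two vertices of degree greater than $(1+\eta)D_0/2$;
\item $\lambda(F)\le D_0\log^2D_0$;
\item the components of order greater than $L$ are trees and cover at most $\eta d$ vertices;
\item $F$ has at least $d/3$ isolated vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $G(d,p)$. We show that (i)--(iv) hold a.a.s.\ for every $L=L(n)\to\infty$. This transfers to $F$ by Theorem~\ref{thm:red}, and since $L(n)$ may grow arbitrarily slowly, the lemma follows.

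Put $c=dp$, so that $d^{-o(1)}\le c\le1-\eps$ and $D_0\sim\log d/\log(\log d/c)$. For fixed $a,A>0$ and $j\sim aD_0$ we have
\begin{equation}\label{eq:tail}
(Ac/j)^j=d^{-a+o(1)}.
\end{equation}
A given vertex has degree at least $j$ with probability at most $(ec/j)^j$. On the other hand, the degrees of the vertices in one half of the graph into the other half are independent, and each equals $j$ with probability at least $\frac12(c/(3j))^j$. By~\eqref{eq:tail}, $\Delta(F)\sim D_0$. The expected number of paths with $j$ further pendant edges at each end is at most $\sum_{\ell\ge1}dc^\ell(ec/j)^{2j}$, which is $o(1)$ when $a>\frac12$. This proves (i).

Exploring the component of a vertex shows that its order exceeds $\ell$ with probability at most
\[
\Pr(\Bin(\ell d,p)\ge\ell)\le(ce^{1-c})^\ell\le(c/2)^{\beta\ell},
\]
where $\beta=\beta(\eps)>0$. Hence $\lambda(F)=O(\log d/\log(2/c))$. This is $O(D_0)$ if $c\le1/\log d$, and $O(D_0\log D_0)$ otherwise, which proves (ii). The same bound shows that components of order greater than $L$ cover $o(d)$ vertices.

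A vertex in a component with a cycle starts a path whose last vertex sends a further edge back to the path. The expected number of such vertices is at most $\sum_\ell\ell c^\ell=O(1)$, and (iii) follows. Finally, the number of isolated vertices is concentrated around $de^{-c}>d/e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (b) and (c) follow from Theorem~\ref{thm:main}, using~\eqref{eq:windows} and Lemma~\ref{lem:F}(i). Part (a) follows from Theorem~\ref{thm:main} and monotonicity in $q$, except when $p=\Theta(n^{-2/3})$. In that case $\lambda(F)\le2$, and we apply Theorem~\ref{thm:red} and Proposition~\ref{prop:fixed} below.
\end{proof}

\section{Simplicity for $G(n,p)$}\label{sec:simple}

\subsection{Constructing coloured neighbourhoods}

The construction in~\cite{BCDG}, like the balanced colourings of Erd\H{o}s and Gy\'arf\'as~\cite{EG}, gives each colour one parallel class of an affine plane. Each component of $F$ must then fit inside a line. We give each colour several parallel classes, so that a tree can spread over many lines.

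Let $s$ be a prime and let $q,t,d$ be positive integers with
\begin{equation}\label{eq:param}
qt\le s\qquad\text{and}\qquad qd\le s^2.
\end{equation}
Take $N=q(d-1)+1$ points of $\mathbb F_s^2$ lying on $\lceil N/s\rceil$ vertical lines, and take disjoint $t$-sets $\Theta_1,\dots,\Theta_q\subseteq\mathbb F_s$. Form $\Gamma$ by joining two of the points in colour $i$ when the line through them has slope in $\Theta_i$. Then
\begin{equation}\label{eq:light}
\Delta(\Gamma_i)\le t(\lceil N/s\rceil-1)\le t(N-1)/s\le d-1.
\end{equation}

For components of bounded order we use the Erd\H{o}s--S\'os theorem: a graph of average degree greater than $k-2$ contains every tree on $k$ vertices. Its proof was found recently by GPT-6 Astra; see Riordan and Scott~\cite{RS} and Wood~\cite{W}. Apart from the trivial case $k=2$, we need it only for the lower bound in Theorem~\ref{thm:main}(d).

\begin{prop}\label{prop:fixed}
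Fix $k\ge2$, and let $t$ be the least positive integer with $t(t-1)\ge k-2$. Put $x_k=k-2+t$ for $k\ne3$, and $x_3=2$. If $F$ is a forest with $d\to\infty$ vertices, $o(d)$ edges, and $\lambda(F)\le k$, then $F$ has a light $q$-host for some $q=(1-o(1))d/x_k$.
\end{prop}

\begin{proof}
Fix a small $\eta>0$ and let $q=\lfloor(1-3\eta)d/x_k\rfloor$. We construct $\Gamma$ so that every set $U$ of $(1-o(1))d$ vertices contains every $k$-vertex tree in every colour. The non-trivial components of $F$ can then be embedded one at a time in any $d$-set.

Let $k\ne3$ and $\mu=x_k/t\le t$. Choose a prime $s=(1-\eta+o(1))d/\mu$. Then $qt\le s$ and $qd\le(1-3\eta)d^2/\mu^2\le s^2$, so the construction above applies. Each slope partitions $U$ into at most $s$ cliques. By convexity, $\Gamma_i[U]$ has average degree at least $t(|U|/s-1)>t(\mu-1)=k-2$, which suffices.

For $k=3$, choose a prime $s=(1-\eta+o(1))d/2$, so that $q\le s$ and $N\le2s^2$. Take two copies of each point of $\mathbb F_s^2$, and keep $N$ vertices lying over $\lceil N/(2s)\rceil$ vertical lines. Give each colour one slope, leaving the two copies of a point non-adjacent. Every monochromatic degree is at most $2(\lceil N/(2s)\rceil-1)\le d-1$. Among any $2s+1$ vertices, three lie over one line of a given slope, and they span at least two edges of the corresponding colour.
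\end{proof}

We have $x_2=1$, $x_3=2$, and $x_k<k+\sqrt k$ for all $k$. With Theorem~\ref{thm:red} and~\eqref{eq:windows}, this proves the lower bound in Theorem~\ref{thm:main}(d). In the first range of Theorem~\ref{thm:main}(c) we have $\lambda(F)\in\{2,3\}$ and $\Delta(F)=\lambda(F)-1$. The lower bound then matches Theorem~\ref{thm:old}(c), which settles that range.

In the second range, $\lambda(F)$ may be much larger than $\Delta(F)$, and average degree alone is not enough. We shall choose the slopes so that every large set contains a locally sparse subgraph of nearly the same average degree. Define
\[
\xi(a,b,c)=\bigl(b-c,\ a(b-c),\ c-a,\ b(c-a)\bigr).
\]
Call $\Theta\subseteq\mathbb F_s$ \emph{generic} if, for any twelve distinct elements $a_j,b_j,c_j\in\Theta$, $j\in[4]$, the four vectors $\xi(a_j,b_j,c_j)$ are linearly independent.

The coordinates of $\xi$ are linearly independent polynomials. The determinant of the four vectors is therefore a non-zero polynomial of degree six in twelve variables, and by the Schwartz--Zippel lemma it has at most $6s^{11}$ zeros. So a random $t$-set fails to be generic with probability at most $6t^{12}/s$. If $t=O(\log s)$, splitting $\mathbb F_s$ at random thus provides $(1-o(1))s/t$ disjoint generic $t$-sets.

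\begin{lemma}\label{lem:generic}
Let $\mu\ge2$ be an integer and $r=140\mu$. If $\Theta_i$ is generic and $U\subseteq V(\Gamma)$ has at least $\mu s$ vertices, then $\Gamma_i[U]$ has a $K_{r,r}$-free subgraph of average degree at least $t(\mu-1)$.
\end{lemma}

\begin{proof}
On each line with slope in $\Theta_i$, order the points of $U$ and join each to the next $\mu$ points, as far as they exist. A line with $\ell\ge0$ points receives at least $\mu\ell-\binom{\mu+1}2$ edges. Each slope thus contributes at least $\mu|U|-s\binom{\mu+1}2\ge(\mu-1)|U|/2$ edges, which gives the required average degree.

Suppose this graph contains $K_{r,r}$, and choose a random $K_{3,4}$ in it. At most $2\mu$ edges at a vertex have the same slope, so two given edges of the $K_{3,4}$ are parallel with probability at most $2\mu/(r-1)$. There are $66$ pairs of edges, so some $K_{3,4}$ has twelve distinct slopes.

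Translate its smaller class to $(x_1,y_1),(x_2,y_2),(0,0)$. If $(x,y)$ is joined to these points with slopes $a,b,c$, then $(c-a)x=y_1-ax_1$ and $(c-b)x=y_2-bx_2$. Eliminating $x$ gives
\[
\xi(a,b,c)\cdot(y_1,-x_1,y_2,-x_2)=0.
\]
The four vectors arising from the larger class are therefore linearly dependent, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tree}
Fix $r\in\mathbb N$ and $\eta\in(0,1)$, and let $D$ be large. Let $T$ be a tree with at most $D\log^2D$ vertices, maximum degree at most $D$, and at most one vertex of degree greater than $D/2$. Then every $K_{r,r}$-free graph of average degree at least $(1+4\eta)D$ contains $T$.
\end{lemma}

\begin{proof}
Pass to a subgraph $G$ with average degree at least $(1+4\eta)D$ and minimum degree at least $(\frac12+2\eta)D$. Put $M=\lceil2D\log^2D\rceil$ and $R=\lfloor\eta D\rfloor$. Call a vertex \emph{heavy} for a set $A$ if it has at least $R$ neighbours in $A$. If $|A|\le M$, the number of heavy vertices is at most $(r-1)\binom Mr/\binom Rr=O(\log^{2r}D)<R$.

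We prove the following statement by induction on $v(T')$. Let $T'$ be a rooted tree whose root has $k\le D$ children, and whose other vertices have at most $D/2$ children. Let $A\subseteq V(G)$ and $x\notin A$ satisfy
\[
|N(x)\setminus A|\ge k+R\qquad\text{and}\qquad|A|+v(T')+2D\log_2v(T')\le M.
\]
Then $T'$ embeds in $G-A$ with its root at $x$.

The case $k=0$ is trivial. Otherwise, let $T_1,\dots,T_k$ be the subtrees below the root, with $T_k$ the largest, and reserve a set $S\subseteq N(x)\setminus A$ of size $k+R\le2D$. We embed the subtrees in order, so that each one except the last meets $S$ only in its root.

At step $i$, let $A_i$ consist of $A$, the vertices used so far (including $x$), and, if $i<k$, the whole of $S$. Since $v(T_i)\le v(T')/2$ for $i<k$, in every case
\[
|A_i|+v(T_i)+2D\log_2v(T_i)\le M.
\]
More than $R$ vertices of $S$ are unused, so one of them, $x_i$, is not heavy for $A_i$. It has at least $D/2+R$ neighbours outside $A_i$. By induction, $T_i$ embeds with its root at $x_i$ and avoids $A_i\setminus\{x_i\}$. This completes the induction.

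Now root $T$ at a vertex of maximum degree. Apply the statement with $A=\emptyset$ and with $x$ a vertex of maximum degree in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c), second range]
Fix a small $\eta>0$, and assume that $F$ has the properties in Lemma~\ref{lem:F}. Fix an integer $\mu\ge\max\{3L,1/\eta\}$, let $s$ be the largest prime not exceeding $(1-\eta)d/\mu$, and put
\[
D=(1+\eta)D_0,\qquad t=\Bigl\lceil\frac{(1+4\eta)D}{\mu-1}\Bigr\rceil.
\]
Choose $q=(1-o(1))s/t$ disjoint generic $t$-sets. Since $t\to\infty$ and $s=\Theta(d)$, condition~\eqref{eq:param} holds. Let $\Gamma$ be the resulting coloured graph.

Fix a colour $i$ and a $d$-set of vertices. First embed the components of $F$ of order greater than $L$. Throughout this stage at least $(1-\eta)d\ge\mu s$ vertices are unused, so Lemmas~\ref{lem:generic} and~\ref{lem:tree} apply. Next embed the remaining non-trivial components. Now at least $d/3\ge Ls$ vertices are always unused. Some $L$ of them lie on one line with slope in $\Theta_i$, and so form a clique of colour $i$. The isolated vertices of $F$ take up the rest.

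By~\eqref{eq:light}, $\Gamma$ is a light $q$-host, and hence $\tq(H)\ge q\ge(1-O(\eta))d/\Delta(F)$. As $\eta$ is arbitrary, this matches the upper bound in Theorem~\ref{thm:old}(c).
\end{proof}

\subsection{Forcing colour patterns}

We turn to the sparse range. The proof of Theorem~\ref{thm:red} uses signal senders for $3$-connected graphs. In their place we use the girth Ramsey theorem of Reiher and R\"odl. A family of graphs is a \emph{forest of copies} if it can be ordered so that each member meets the union of the earlier ones in at most one vertex, or in exactly two vertices that form an edge of both.

\begin{theorem}[{\cite[Theorem 1.7]{RR}}]\label{thm:RR}
For every graph $J$ and all $q,\ell\ge2$ there is a finite family $\mathcal J$ of copies of $J$ with the following properties. In every $q$-colouring of their union, some member of $\mathcal J$ is monochromatic. Every $\mathcal N\subseteq\mathcal J$ with $2\le|\mathcal N|\le\ell$ can be extended to a forest of copies by adding at most $|\mathcal N|-2$ members of $\mathcal J$.
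\end{theorem}

In this subsection $H$ has no isolated vertices, $K$ is $3$-connected, and $H_0$ is a component of $H$ that is not $(K,m)$-free. We also assume that $H-z$ is $(K,m)$-free for some vertex $z$ lying in no triangle.

\begin{definition}
A \emph{pattern} is a $q$-coloured graph in which some vertices are declared \emph{frozen}. An edge is \emph{free} if neither end is frozen. A pattern is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item the ends of a free edge are never joined by a monochromatic path of a different colour;
\item every monochromatic component either is $(K,m)$-free, or has fewer than $v(H_0)$ vertices, all of them frozen.
\end{enumerate}
\end{definition}

An admissible pattern has no monochromatic $H_0$, and its induced subpatterns are admissible. The next proposition lets us prescribe the colours of all free edges.

\begin{prop}\label{prop:force}
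Let $P$ be an admissible pattern, and form $P^+$ by joining a new vertex to $q(\delta(H)-1)+1$ vertices of $P$. Suppose that every $q$-colouring of $P^+$ that agrees with $P$ on the free edges of $P$ contains a monochromatic $H$. Then $H$ is $q$-Ramsey simple.
\end{prop}

We need two lemmas about gluing.

\begin{lemma}\label{lem:sep}
Let $X$ and $Y$ be graphs sharing at most two vertices. Let $C\subseteq X\cup Y$ be a subdivision of $K$ with a branch vertex outside $Y$. Then all branch vertices lie in $X$. Moreover, either $C\subseteq X$, or the edges of $C$ outside $X$ form a single path between the two shared vertices, which are then non-adjacent in $C\cap X$.
\end{lemma}

\begin{proof}
Any two branch vertices are joined by three internally disjoint paths, which gives the first assertion. So all vertices of $C$ outside $X$ have degree two in $C$. The second assertion follows because every cycle of $C$ has at least three branch vertices.
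\end{proof}

\begin{lemma}\label{lem:glue}
If two admissible patterns are disjoint, or meet in one non-frozen vertex, or meet in one common free edge, then their union is admissible.
\end{lemma}

\begin{proof}
Suppose that a monochromatic path leaves one of the patterns and returns to it. Then it contains a path in the other pattern between the ends of the common edge. By (A1) it has the colour of this edge, which can be used as a shortcut. So no new monochromatic connections arise within either pattern, and (A1) holds for the union.

It also follows that a new monochromatic component is the union of one component from each side, meeting in a vertex or in a common edge. Both contain a non-frozen vertex, so both are $(K,m)$-free. By Lemma~\ref{lem:sep}, a subdivision of $K$ in their union lies in one of them, possibly after replacing a path by the common edge. This replacement does not increase the number of edges, so the union is $(K,m)$-free.
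\end{proof}

We now apply Theorem~\ref{thm:RR} once for each colour. An iteration of this kind, for edge-partitioned graphs, also appears in work of Basu, Mulrenin, Reiher, R\"odl, Sales, and Schacht~\cite{BMRRSS}. For us it is important that frozen vertices are never shared between copies.

\begin{proof}[Proof of Proposition~\ref{prop:force}]
For all distinct colours $i,j$, add to $P$ a disjoint copy of $H$ with no frozen vertices. Colour its edges at $z$ with $j$ and its other edges with $i$. By our assumptions on $z$, the resulting pattern $P^0$ is admissible. Put $h=v(H)$.

Given $P^{i-1}$, let $J$ consist of its non-frozen vertices and its free edges of colour $i$. Apply Theorem~\ref{thm:RR} with $\ell=h^2$. Extend each member of $\mathcal J$ to a copy of $P^{i-1}$, using new frozen vertices each time, and let $P^i$ be the union of these copies. Two members of $\mathcal J$ meet in at most one vertex or in a common edge, so the colouring of $P^i$ is well defined.

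We show by induction that every set $Q$ of at most $h$ vertices induces an admissible pattern in $P^i$. The vertices and edges of $P^i[Q]$ are covered by at most $h^2$ copies of $P^{i-1}$. Extend the corresponding members of $\mathcal J$ to a forest of copies, and restrict each associated copy of $P^{i-1}$ to $Q$. This builds $P^i[Q]$ from admissible patterns by the operations of Lemma~\ref{lem:glue}, as required. In particular, the colouring of $P^q$ has no monochromatic $H$.

Now take any $q$-colouring $\chi$ of $P^q$ with no monochromatic $H$. Descending through $P^{q-1},\dots,P^0$, we find a copy of $P^0$ in which $\chi$ is constant on the free edges of each original colour. These $q$ constants are distinct, since otherwise one of the added copies of $H$ would be monochromatic. After renaming colours, $\chi$ therefore agrees with a copy of $P$ on all its free edges.

For each set of $q(\delta(H)-1)+1$ vertices of $P^q$, add a new vertex with that neighbourhood. By the previous paragraph and the hypothesis, the resulting graph is $q$-Ramsey for $H$. Since $P^q$ is not, a minimal $q$-Ramsey subgraph contains one of the new vertices.
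\end{proof}

\subsection{Vertices of small degree}

\begin{prop}\label{prop:pivot}
Let $H$ have a pivot $z$ and no isolated vertices. If $\delta(H)=2$, or if the component $H_0$ of $z$ contains a leaf, then $\tq(H)=\infty$.
\end{prop}

\begin{proof}
Fix $q\ge2$, take $K$ and $m$ from the definition of a pivot, and let $N(z)=\{y_1,y_2\}$. The standing assumptions of the previous subsection hold.

A \emph{link of type I} is a copy of $H-z$ with terminals $y_1,y_2$. A \emph{link of type II} is a copy of $H-zy_1$ with terminals $z,y_1$. By (P3), no terminal lies in a triangle, and the terminals of a link are at distance greater than $m/e(K)+1\ge2$. A \emph{network} on an independent set $S$ is obtained by attaching links, identifying the terminals of each with two vertices of $S$ and using new vertices otherwise.

\begin{clm}
Every network is $(K,m)$-free.
\end{clm}

\begin{proof}
Let $C$ be a subdivision of $K$ with at most $m$ edges in a network. If all its branch vertices were in $S$, then each of its $e(K)$ paths would be longer than $m/e(K)$. So some link $X$ contains a branch vertex that is not a terminal. We cannot have $C\subseteq X$, by (P2) and because $z$ is a leaf in a link of type II. By Lemma~\ref{lem:sep}, the part of $C$ outside $X$ is a path between the terminals, and it has length at least three. Replacing it by $y_1zy_2$ or by $zy_1$, according to the type of $X$, contradicts (P1).
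\end{proof}

Suppose first that $\delta(H)=2$. Take a set $S$ of $q+1$ vertices and attach a link of type I to every pair in every colour. Freeze no vertices. Each edge has an end that sees only one colour, so this pattern is admissible. A new vertex joined to $S$ has two edges of the same colour, and these complete a link to a copy of $H$. Proposition~\ref{prop:force} applies.

Now suppose that $H_0$ has a leaf, and put $k=v(H_0)$. We construct a pattern in three steps.
\begin{enumerate}
\item Take a vertex $v$ and disjoint sets $A_1,\dots,A_q$ of size $k-2$, with union $A$. These are the frozen vertices. Make $A_i\cup\{v\}$ a clique of colour $i$.
\item For each colour $j$ and each pair in $A\setminus A_j$, attach $2q$ links of each type in colour $j$. For $a\in A\setminus A_j$, let $N_j(a)$ be the resulting colour-$j$ neighbourhood of $a$.
\item For each set $N_j(a)$, each pair in it, and each colour $i\ne j$, attach a link of type I in colour $i$.
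\end{enumerate}
The sets $N_j(a)$ are pairwise disjoint and independent. Each colour class is thus a disjoint union of networks, isolated vertices, and one frozen $K_{k-1}$, which gives (A2). A free edge from step~2 could violate (A1) only by lying inside some $N_j(a)$, and every edge from step~3 has an end that sees only one colour. So the pattern is admissible.

Add a pendant edge $vw$. Suppose that some colouring agrees with the pattern on its free edges and has no monochromatic $H$. By step~3, a vertex $a$ sends at most one edge of each colour $i\ne j$ to $N_j(a)$. Hence at most $2(q-1)$ of the colour-$j$ links on a given pair in $A\setminus A_j$ contain an edge of another colour. So every such pair has a link of each type that is entirely of colour $j$.

The links of type II now force every edge inside $A_i$ to have colour $i$. The links of type I show that $v$ sends at most one edge of colour $j$ to $A\setminus A_j$. Since $v$ has degree $q(k-2)+1$, some colour $j$ appears on at least $k-1$ of its edges. At least one of these edges ends outside $A_j$. At most two do, so at least $k-3$ end in $A_j$.

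Let $u$ be a leaf of $H_0$ and let $u'$ be its neighbour. As $z$ has degree two and lies on a cycle but in no triangle, $H_0$ has no dominating vertex. So $u'$ has at most $k-3$ neighbours other than $u$. We can therefore embed $H_0$ in colour $j$, sending $u'$ to $v$, sending $u$ to a neighbour of $v$ outside $A_j$, and sending the other vertices to $A_j$. The remaining components of $H$ appear on free edges in any link of colour $j$. This contradiction shows that Proposition~\ref{prop:force} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Theorem~\ref{thm:old}(a) we may assume that $np=O(\log n)$. If $np\le\log n+\frac32\log\log n$, apply Lemma~\ref{lem:pivot} and Proposition~\ref{prop:pivot}. Otherwise $d=\delta(H)\ge2$ a.a.s., and Lemma~\ref{lem:cuts} applies. If $d=2$, we again use Proposition~\ref{prop:pivot}.

Let $d\ge3$. Take $K=H$, $m=e(H)$, and a vertex $z$ of degree $d$. Let $S$ be an independent set of $q(d-1)+1$ vertices. As in~\cite{G,BCDG}, for every $d$-set $U\subseteq S$ and every colour, attach a copy of $H-z$ in that colour by identifying $N(z)$ with $U$. Freeze no vertices. By Lemma~\ref{lem:cuts}(i), the set $S$ remains independent and every vertex has at most one neighbour in $S$. Each edge has an end outside $S$, which sees only one colour, so (A1) holds.

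Suppose that there is a monochromatic copy $H'$ of $H$. It contains a vertex outside $S$, belonging to a copy of $H-z$ attached to some set $U$. That copy has only $n-1$ vertices, so $U\cap V(H')$ disconnects $H'$. By Lemma~\ref{lem:cuts}(ii), some vertex is adjacent to all of $U$, which is impossible. So (A2) holds too.

A new vertex joined to $S$ has $d$ edges of one colour, and these complete a copy of $H$. Proposition~\ref{prop:force} therefore applies for every $q$.
\end{proof}

\subsection{Graphs with small components}

When there is no giant component, we exploit the isolated edges of $H$.

\begin{lemma}\label{lem:small}
Let $H$ have no isolated vertices and $a\ge1$ isolated edges. Suppose that for some $R\le2a/q$ the following holds: for any components $C_1,\dots,C_q$ of $H$, not necessarily distinct, every $q$-colouring of $K_R$ contains some $C_i$ in colour $i$. Then $H$ is $q$-Ramsey simple.
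\end{lemma}

\begin{proof}
Let $h=v(H)$, and let $G_0$ be the disjoint union of $q$ copies of $K_{h-1}$. Giving each clique its own colour shows that $G_0$ is not $q$-Ramsey for $H$. It suffices to show that adding $qa$ isolated edges makes it $q$-Ramsey, since a minimal Ramsey subgraph then has a vertex of degree one.

In any colouring, $a$ of the new edges have the same colour, say $1$. We build vertex-disjoint partial copies of $H$, one in each colour, starting with these $a$ edges as the isolated edges in colour $1$. While no copy is complete, at most $q(h-1)-2a$ vertices of $G_0$ are used, so some clique has $R$ unused vertices. Let $C_i$ be a component still missing in colour $i$. By hypothesis one of these can be added. Eventually some copy is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Theorem~\ref{thm:old}(a) we may assume that $np\to c\in(0,1]$. A.a.s.\ $H$ has $\Omega(n)$ isolated edges and $\lambda(H)=o(n)$. Fox and Sudakov~\cite{FS} proved that $G(n,2/n)$ a.a.s.\ has bounded arrangeability, and this property passes to subgraphs. Chen and Schelp~\cite{CS} proved that graphs $W$ of bounded arrangeability satisfy $r_q(W)=O(v(W))$.\footnote{Their theorem is stated for two colours. The proof uses the colouring only to find, by the regularity lemma and Ramsey's theorem, many clusters that are pairwise regular and dense in one colour. It therefore applies to every fixed $q$.} Applying this to $W=C_1\cup\dots\cup C_q$, we can take $R=o(n)$ in Lemma~\ref{lem:small}.
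\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sub}]
A.a.s.\ $H$ has $\Omega(n)$ isolated edges, every component has at most one cycle, and $\lambda:=\lambda(H)=O(\log n)$. Let $q=\lceil\log n/\log\log n\rceil$ and $R=(2q)^{q+2}\lambda$, so that $qR=o(n)$. We verify the hypothesis of Lemma~\ref{lem:small}.

Suppose that a colouring of $K_R$ has no $C_i$ in colour $i$, for any $i$. Call a colour \emph{thin} on a set if it has at most $\lambda|Y|$ edges in every subset $Y$. Deleting a suitable vertex from $C_i$ leaves a forest, which embeds in any graph of minimum degree at least $\lambda$. So colour $i$ is thin on every colour-$i$ neighbourhood.

Suppose that $j\le q$ colours are thin on a set $V_j$ of size at least $R/(2q)^j\ge4q^2\lambda$. Some vertex has at most $2q\lambda$ edges of these colours in $V_j$, and hence at least $|V_j|/(2q)$ neighbours in some other colour. These neighbours form a set $V_{j+1}$ on which $j+1$ colours are thin. Starting from $j=0$, we find $q+1$ distinct colours, a contradiction.
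\end{proof}

\section{Non-simplicity for $G(n,p)$}\label{sec:non}

\subsection{An isolated triangle}

The following argument is in the spirit of the comparison of $K_3$ with $K_3+K_2$ in several colours by Clemens, Liebenau, and Reding~\cite{CLR}.

\begin{proof}[End of the proof of Theorem~\ref{thm:sub}]
With probability bounded away from zero, $H$ is a forest, and then $\tq(H)=\infty$ by~\cite[Lemma~A.1]{BCDG}. The probability that $H$ is the disjoint union of a triangle and a forest is
\[
\binom n3p^3(1-p)^{3(n-3)}\,\Pr\bigl(G(n-3,p)\text{ is a forest}\bigr),
\]
which is also bounded away from zero. Assume that this happens and that the forest has an edge, and discard the isolated vertices.

If $H$ is $q$-Ramsey simple, some minimal $q$-Ramsey graph $G$ has a pendant edge $e$. Fix a colouring of $G-e$ with no monochromatic $H$. Giving $e$ any colour creates a copy of $H$ in that colour. As $e$ lies in no triangle, every colour class of $G-e$ contains a triangle.

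No colour class has a subgraph of minimum degree at least $n$, since we could then embed the forest greedily while avoiding the triangle. So each class is $(n-1)$-degenerate, and $G$ has chromatic number at most $2qn$. A $q$-colouring of $K_{2qn}$ with no monochromatic triangle would pull back to one of $G$. Hence $r_q(K_3)\le2qn$.
\end{proof}

\subsection{Neighbourhoods of bounded degree}

The bound $\delta(H)/\Delta(F)$ in Theorem~\ref{thm:old} comes from a theorem of Kogan~\cite{K}: an $N$-vertex graph of average degree $\bar d$ has a set of at least $\Delta N/(\bar d+\Delta)$ vertices inducing maximum degree less than $\Delta$. We show that near equality would force the colour classes to contain large, almost complete subgraphs. For $\Delta\ge3$, these are too large to be packed. The potential function in the proof is modelled on Lov\'asz's partition argument~\cite{L}.

\begin{prop}\label{prop:strict}
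For every $\Delta\ge3$ there is $\gamma>0$ such that the following holds for large $d$. If a $d$-vertex graph of maximum degree $\Delta$ has a $q$-host, then $q\le(1-\gamma)d/\Delta$.
\end{prop}

In the range of Theorem~\ref{thm:main}(d), the degree $\Delta(F)$ is bounded and at least three, by~\eqref{eq:windows}. So this proposition and Theorem~\ref{thm:red} give the upper bound there.

\begin{proof}
Suppose not, and take a sequence of hosts $\Gamma$ with $d\to\infty$ and $q\ge(1-o(1))d/\Delta$. By deleting colours and vertices, we may assume that $q\sim d/\Delta$, so that $N=v(\Gamma)\sim d^2/\Delta$.

In a given colour, call a set \emph{sparse} if it induces maximum degree less than $\Delta$. Every sparse set has fewer than $d$ vertices. A \emph{near-clique} is a set of $a=\lceil0.9d\rceil$ vertices, each adjacent to all but at most one of the others.

\begin{clm}
Some $\Gamma_i$ has an induced subgraph $G$ with $(1-o(1))N$ vertices, maximum degree at most $(1+o(1))d$, and no near-clique.
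\end{clm}

\begin{proof}
By Kogan's theorem, every colour $i$ and vertex set $W$ satisfy
\begin{equation}\label{eq:kogan}
e(\Gamma_i[W])\ge\frac{\Delta|W|^2}{2d}-\frac{\Delta|W|}2.
\end{equation}
In particular, $e(\Gamma_i)\ge(1-o(1))Nd/2$. Since $\binom N2\le qNd/2$, at least half of the colours have $(1+o(1))Nd/2$ edges.

In each colour choose a maximal family of disjoint near-cliques, and let $b$ be their total number. Any three vertices of a near-clique span two edges of its colour, so near-cliques of different colours share at most two vertices. Summing the sizes of all pairwise intersections and using the Cauchy--Schwarz inequality gives $(ab)^2/N\le ab+2b^2$. As $a^2/N\ge(0.81-o(1))\Delta>2.4$, we obtain $b=O(d)=O(q)$. So some colour $i$ with $(1+o(1))Nd/2$ edges has a family of bounded size. Deleting its $O(d)$ vertices destroys all near-cliques of colour $i$.

By~\eqref{eq:kogan} applied to its complement, any set $Y'$ meets at most $d|Y'|+o(Nd)$ edges of $\Gamma_i$. Fix $\eta\in(0,1)$, and let $Y$ be the set of vertices of degree at least $(1+\eta)d$ in $\Gamma_i$. Form $Y'$ by keeping each vertex of $Y$ independently with probability $\rho=\eta/2$. Taking expectations gives
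\[
\rho(1-\rho/2)(1+\eta)d|Y|\le\rho d|Y|+o(Nd),
\]
so $|Y|=o(N)$. Letting $\eta$ tend to zero slowly and deleting $Y$ proves the claim.
\end{proof}

We now work in $G$, where we shall find a near-clique. Among the sets maximising
\[
\phi(U)=\Delta|U|-e(G[U]),
\]
choose a smallest one, $U$. It is sparse, since deleting a vertex of degree at least $\Delta$ does not decrease $\phi$. Also, a vertex outside any maximiser of $\phi$ has at least $\Delta$ neighbours in it.

Counting the edges leaving $U$ and using $|U|<d$, we see that $|U|=(1-o(1))d$, and that all but $o(N)$ vertices outside $U$ have exactly $\Delta$ neighbours in $U$. Let $V_1$ be the set of vertices outside $U$ with exactly $\Delta$ such neighbours, and write $S_v=N(v)\cap U$ for $v\in V_1$. The same count gives the following.
\begin{itemize}
\item[$(*)$] If $V'\subseteq V_1$ has $(1-o(1))N$ vertices, then all but $o(d)$ vertices of $U$ have $(1-o(1))d$ neighbours in $V'$.
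\end{itemize}

Suppose that $u\in U$ has degree $\Delta-1$ in $G[U]$. Its neighbours in $V_1$ form a clique, as otherwise replacing $u$ by two non-adjacent ones would increase $\phi$. Since $G$ has no near-clique, $(*)$ shows that there are only $o(d)$ such vertices $u$. Remove their neighbours from $V_1$ to obtain $V_2$.

An \emph{exchange} consists of distinct non-adjacent $v,v'\in V_2$ and a vertex $u\in S_v\cap S_{v'}$ such that $U-u+v+v'$ is sparse. Choose exchanges greedily. After each choice, exclude from further use as $v$ or $v'$ all $O(d)$ neighbours of the vertices in $S_v\cup S_{v'}\cup\{v,v'\}$.

Different chosen exchanges have disjoint sets $S_v\cup S_{v'}$, and there are no edges between their new vertices. Performing all of them at once therefore gives a sparse set, with one extra vertex for each exchange. So only $o(d)$ exchanges are chosen. We are left with a set $V_3\subseteq V_2$ of $(1-o(1))N$ vertices, no two of which form an exchange.

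\begin{clm}\label{clm:pair}
Let $v,v'\in V_3$ be distinct and non-adjacent, with $S_v\cap S_{v'}\ne\emptyset$. Then there are distinct $u,u'\in S_v\cap S_{v'}$ such that every common neighbour of $u$ and $u'$ in $V_3\setminus\{v,v'\}$ is adjacent to $v$.
\end{clm}

\begin{proof}
Choose $u\in S_v\cap S_{v'}$ of largest degree in $G[U]$. The set $U-u+v+v'$ is not sparse, while $v$ and $v'$ have degree $\Delta-1$ in it. So some $u'\in U-u$ has degree at least $\Delta$ there. All vertices of $S_v\cup S_{v'}$ have degree at most $\Delta-2$ in $G[U]$. It follows that $u'\in S_v\cap S_{v'}$, that $u'$ has degree exactly $\Delta-2$ in $G[U]$, and that $u'$ is not adjacent to $u$. By its choice, $u$ also has degree $\Delta-2$.

Hence $U'=U-u-u'+v+v'$ satisfies $\phi(U')=\phi(U)$. A common neighbour of $u$ and $u'$ in $V_3\setminus\{v,v'\}$ must have at least $\Delta$ neighbours in $U'$, and so is adjacent to both $v$ and $v'$.
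\end{proof}

By $(*)$, we can choose $v\in V_3$ such that each of the $\Delta$ sets $N(u)\cap V_3$, $u\in S_v$, has $(1-o(1))d$ vertices. By Claim~\ref{clm:pair}, distinct non-neighbours of $v$ in their union correspond to distinct pairs in $S_v$. The union therefore has at most $d_G(v)+1+\binom\Delta2\le(1+o(1))d$ vertices. Consequently the intersection $Q$ of these sets has $(1-o(1))d$ vertices.

Every $w\in Q$ has $S_w=S_v$. By Claim~\ref{clm:pair} again, $w$ is adjacent to all but at most one of the other vertices of $Q$. So $Q$ contains a near-clique, a contradiction.
\end{proof}

\subsection{Neighbourhoods with a giant component}

\begin{prop}\label{prop:giant}
For every integer $r\ge2$ there is $C_r$ such that, if a $d$-vertex graph $F$ with $\lambda(F)>\lceil d/r\rceil$ has a $q$-host, then $q\log q\le C_rd$.
\end{prop}

\begin{proof}
We may assume that $q$ is large in terms of $r$. Suppose that $q\log q\ge2^{r+7}d$. The sparsest colour has average degree less than $d$, so it has an induced subgraph $G$ with at least $qd/4$ vertices and maximum degree at most $2d$. Put $a=\lceil d/r\rceil$ and $b=2^{r+5}d/q$. Then $b\le a/2$ and $4^b\le\sqrt q$.

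We show by induction on $j\le r$ that $G$ has $j$ disjoint sets of size $2^{r-j}a$ with no edges between them. This is clear for $j=1$. Given such sets for some $j<r$, let $Y$ be their union, so that $|Y|\le2^rd\le qd/16$. At most $2d|Y|/b\le qd/16$ vertices have more than $b$ neighbours in $Y$. Thus at least $qd/8$ vertices outside $Y$ have at most $b$ neighbours in it.

Keep a uniformly random half of each of the $j$ sets, independently. Each set has at least $2a\ge4b$ elements, so a vertex with at most $b$ neighbours in $Y$ loses all of them with probability at least $4^{-b}$. For some outcome, at least $\sqrt q\,d/8\ge2^rd$ vertices outside $Y$ have no neighbour in the retained halves. Choose the next set from among them.

For $j=r$ we obtain at least $d$ vertices inducing a graph whose components have order at most $a$. This graph does not contain $F$, a contradiction.
\end{proof}

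\begin{proof}[Proof of Theorem~\ref{thm:main}(e)]
By Theorem~\ref{thm:old}(d) we may assume that $p\ll1$. Since $dp\ge1+\eps$, Theorem~\ref{thm:red} shows that a.a.s.\ $\lambda(F)>\lceil d/r\rceil$ for some $r=r(\eps)$. If $H$ is $q$-Ramsey simple, then $F$ has a $q$-host, and Proposition~\ref{prop:giant} gives $q=O(d/\log d)=O(np/\log n)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

Between $n^{-2/3}$ and $(1-\eps)n^{-1/2}$, what remains of the asymptotic problem is the constant in Theorem~\ref{thm:main}(d).

\begin{question}
Let $k\ge4$ and $n^{-\frac k{2k-1}}\ll p\ll n^{-\frac{k+1}{2k+1}}$. Does $np/\tq(G(n,p))$ converge in probability, and if so, to what limit?
\end{question}

We have shown that any such limit is strictly greater than $k-1$ and at most $x_k<k+\sqrt k$. For $k=4$ it lies in $(3,4]$.

When $np^2\to c>1$ we have only an upper bound. The graph $F$ then has a linear number of independent cycles, and our tree embedding argument does not apply.

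\begin{question}
What is the order of magnitude of $\tq(G(n,p))$ when $np^2\to c\ge1$?
\end{question}

Finally, when $np\to1$ we know that $\tq(G(n,p))$ tends to infinity in probability, but not whether it is infinite. Theorems~\ref{thm:main}(b) and~\ref{thm:sub} show that the behaviour changes in this window.

\begin{question}
For which $p=(1+o(1))/n$ is $\tq(G(n,p))=\infty$ a.a.s.?
\end{question}

\end{document}
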